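# Algebras stratified for all linear orders: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li's characterization of the algebras that are standardly stratified for all linear orders asserts that four conditions are equivalent. We show that three are equivalent and that the remaining one, a condition on traces, is strictly weaker. It becomes equivalent once traces of decomposable projective modules are allowed. The proof is a single cycle of short implications, starting from the definitions. Its main idea is to sort the indecomposable projective modules by dimension. It also shows that $n$ explicit orders suffice to test all $n!$ orders. Li's classification of the associated graded algebras then follows from a dimension count.

## 1. Definitions and statement

Let $A$ be a basic finite-dimensional algebra over an arbitrary field $k$. Modules are finitely generated left modules. Fix primitive orthogonal idempotents with $e_1+\dots+e_n=1$, and put $\Lambda=\{1,\dots,n\}$ and $P_i=Ae_i$. **Choose the numbering so that**
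$$\dim P_1\le \dim P_2\le\dots\le\dim P_n .$$

The *trace* $\operatorname{tr}_Q(M)$ is the sum of the images of all homomorphisms $Q\to M$. If $Q$ is projective and $S$ is the set of $j$ such that $P_j$ is a summand of $Q$, this trace is
$$t_SM=\sum_{j\in S}Ae_jM .$$
The operation $t_S$ commutes with direct sums.

For a linear order $\prec$ on $\Lambda$, put
$$K_i=t_{\{j\,:\,j\succ i\}}P_i,\qquad \Delta_i=P_i/K_i .$$
Since $A$ is basic, $K_i\subseteq\operatorname{rad}P_i$. The $\Delta_i$ are the *standard modules*, and $\mathcal F(\Delta)$ is the class of modules having a filtration with standard factors. The algebra is *standardly stratified* for $\prec$ if each $K_i$ has a filtration with factors among the $\Delta_j$, $j\succ i$ (see [CPS] and [Li, §1]).

Call $A$ *directed* if there is a partial order $\trianglelefteq$ on $\Lambda$ such that $e_jAe_i\ne0$ implies $i\trianglelefteq j$. In that case
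$$J=\bigoplus_{i\ne j}e_jAe_i$$
is a two-sided ideal with $J^n=0$.

Finally, let $\prec_i$ be the order obtained from $1<2<\dots<n$ by moving $i$ to the bottom. Thus $\prec_1$ is the natural order.

**Theorem 1.** *The following are equivalent.*

- **(1)** *$A$ is standardly stratified for all linear orders.*
- **(2)** *$A$ is directed and $J$ is a projective $A$-module.*
- **(3′)** *$\operatorname{tr}_Q(P)$ is projective for all projective modules $P$ and $Q$.*
- **(4)** *For every linear order, every $M\in\mathcal F(\Delta)$ has $\operatorname{pd}M\le1$.*
- **(5)** *$A$ is standardly stratified for the $n$ orders $\prec_1,\dots,\prec_n$.*

*These conditions imply, but are not implied by, the condition*

- **(3)** *$\operatorname{tr}_{P_i}(P_j)$ is projective for all $i,j\in\Lambda$.*

### Previous results

Dlab and Ringel [DR] proved that an algebra is quasi-hereditary for all linear orders exactly when it is hereditary.

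Condition (3′) says that all idempotent ideals are projective, since these ideals are the $t_SA$. Algebras with this property were studied by Platzeck [P] and by Coelho, Marcos, Merklen and Platzeck [CMMP]. The equivalence of this property with (1) is due to Hernández Advíncula and Marcos [HM].

The main theorem of [Li], Theorem 0.1, states that (1), (2), (3) and (4) are equivalent when $k$ is algebraically closed. Its Theorem 0.2 classifies the associated graded algebras. The recent paper [T] cites [HM] and [Li] for the characterization of this class of algebras.

### What is new

**A correction.** Li's Theorem 0.1 is false as printed, because (3) does not imply (1). His proofs of (2)⇒(1) and (4)⇒(1) both pass through this false implication. Theorem 1 proves every true implication among his four conditions and disproves the others. I know of no earlier correction.

**A simpler proof.** Li proves (1)⇒(2) by induction on $n$, using two different quotient algebras and a commutative diagram. For (2)⇒(4) he uses results from an earlier paper and a theorem on categories $\mathcal F(\Delta)$ closed under cokernels of monomorphisms. The proof below uses no quotient algebra, no diagram and no result from stratification theory. I have not been able to consult the text of [HM], so this comparison is with [Li].

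**A test with $n$ orders.** Criterion (5) appears to be new, and requires no extra work.

Some ingredients are borrowed. A comparison of dimensions already gives directedness in [Li, Proposition 1.3]. The step (2)⇒(3′) is the induction of [Li, Proposition 1.7], with a set of indices in place of one index. The step (4)⇒(1) is familiar from Ringel's strongly quasi-hereditary algebras [R]. The main simplification is the step (5)⇒(2).

## 2. Proof of Theorem 1

We use three textbook facts:

- Every projective module is a direct sum of copies of the $P_i$, with unique multiplicities.
- A module filtered by projective modules is projective.
- The modules of projective dimension at most one are closed under extensions.

**(1)⇒(5)** is trivial.

**(5)⇒(2).** First take the natural order. We show that $K_i=0$ by descending induction on $i$. If $\Delta_j=P_j$ for all $j>i$, then $K_i$ is filtered by modules of dimension at least $\dim P_i$. But $\dim K_i<\dim P_i$, so $K_i=0$. Hence
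$$e_jAe_i=0\quad\text{whenever } j>i,\tag{$*$}$$
and $A$ is directed.

Now take the order $\prec_i$. For $j\ne i$, every index above $j$ is numerically larger than $j$, so $\Delta_j=P_j$ by $(*)$. Thus $K_i$ is filtered by projective modules, and is projective. Since $i$ is at the bottom, $K_i=\sum_{j\ne i}Ae_jAe_i=Je_i$. Therefore $J=\bigoplus_iJe_i$ is projective.

**(2)⇒(3′).** It suffices to show that each $t_SP_i$ is projective, and we use induction on $\dim P_i$. If $i\in S$, then $t_SP_i=P_i$. Otherwise $e_jP_i=e_jJe_i$ for all $j\in S$, so $t_SP_i=t_S(Je_i)$. The module $Je_i$ is a projective proper submodule of $P_i$, hence a direct sum of modules $P_l$ of smaller dimension. By induction $t_S(Je_i)$ is projective.

**(3′)⇒(4).** For any order, each $K_i$ is projective, so $\operatorname{pd}\Delta_i\le1$. This bound passes to extensions, and hence to all of $\mathcal F(\Delta)$.

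**(4)⇒(1).** Fix an order $\prec$. Since $\operatorname{pd}\Delta_i\le1$, the module $K_i$ is projective. By definition it is a quotient of a direct sum of modules $P_j$ with $j\succ i$, so it is itself such a direct sum. By descending induction along $\prec$, each of these $P_j$ is filtered by modules $\Delta_l$ with $l\succeq j$. Hence $K_i$ is filtered by modules $\Delta_l$ with $l\succ i$, as required. It follows that $P_i$ is filtered by modules $\Delta_l$ with $l\succeq i$, which completes the induction.

This proves the equivalences. Condition (3) is a special case of (3′), so only the counterexample remains.

**(3) does not imply (1).** Let $A\subset M_4(k)$ be the algebra of the commutative square:
$$A=\begin{pmatrix}k&k&k&k\\0&k&0&k\\0&0&k&k\\0&0&0&k\end{pmatrix}.$$
Write $E_{ij}$ for the matrix units and take $e_i=E_{ii}$. The modules $P_i$ are the columns, of dimensions $1,2,2,4$.

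If $E_{ij}\notin A$, then $\operatorname{tr}_{P_i}(P_j)=Ae_iAe_j=0$. If $E_{ij}\in A$, this trace is $AE_{ij}$, and right multiplication by $E_{ij}$ is an isomorphism $P_i\to AE_{ij}$. So (3) holds.

For the order $1\prec4\prec2\prec3$, both $\Delta_2=P_2$ and $\Delta_3=P_3$ have dimension $2$. But
$$K_4=AE_{24}+AE_{34}=\operatorname{span}(E_{14},E_{24},E_{34})$$
has dimension $3$, so it cannot be filtered by $\Delta_2$ and $\Delta_3$. Thus (1) fails. ∎

**Remark (the error in [Li]).** The proof of [Li, Proposition 1.8] takes traces in a short exact sequence and assumes that the result is exact. In the example, apply $\operatorname{tr}_{P_2}$ to
$$0\to AE_{34}\to P_4\to P_4/AE_{34}\to0 .$$
The resulting modules have dimensions $0,2,1$, so exactness fails.

**Remark (the correction is sharp).** No fixed bound on the number of indecomposable summands of $Q$ suffices in (3′). For $r\ge2$, take the quiver with arrows $a_i\colon x\to y_i$ and $b_i\colon y_i\to z$ for $1\le i\le r$, with the single relation $\sum_ib_ia_i=0$.

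The module $P_z$ is simple, each $P_{y_i}$ has dimension $2$, and all their submodules are projective. In $P_x$, any $r-1$ of the elements $b_ia_i$ are linearly independent. So if $|S|<r$ and $x\notin S$, then $t_SP_x$ is the direct sum of the modules $Aa_i\cong P_{y_i}$ with $y_i\in S$ and possibly some copies of $P_z$. Hence $t_SP$ is projective whenever $P$ is projective and $|S|<r$.

For $S=\{y_1,\dots,y_r\}$, however, $t_SP_x$ has odd dimension $2r-1$. It is a quotient of $\bigoplus_iP_{y_i}$ that is not a direct sum of modules $P_{y_i}$, so it is not projective.

## 3. The graded classification

We now prove Li's Theorem 0.2, which is correct as stated. Let $A$ be directed, and put
$$B=\bigoplus_ie_iAe_i\cong A/J,\qquad G_r=J^r/J^{r+1},\qquad G=\bigoplus_{r\ge0}G_r,\qquad V=G_1 .$$
Multiplication gives surjections
$$m_r\colon G_r\otimes_BV\to G_{r+1},$$
and hence a surjection from the tensor algebra $T_B(V)$ onto $G$. Since $G$ is finite-dimensional, $G\cong T_B(V)$ holds exactly when this surjection is bijective, that is, when every $m_r$ is bijective.

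We call $A$ *properly stratified* for an order if both $A$ and $A^{\mathrm{op}}$ are standardly stratified for it. By Dlab [D1, D2], this is equivalent to the definition used in [Li], namely that ${}_AA$ is filtered both by standard modules and by proper standard modules. We use this classical fact only to match the terminology.

**Theorem 2** ([Li, Theorem 0.2]). *For a directed algebra $A$, the following are equivalent.*

- **(a)** *$A$ is standardly (respectively, properly) stratified for all linear orders.*
- **(b)** *$G$ is standardly (respectively, properly) stratified for all linear orders.*
- **(c)** *$V$ is projective as a left (respectively, as a left and as a right) $B$-module, and $G\cong T_B(V)$.*

*Proof.* It suffices to treat the standardly stratified case. Applying it to both $A$ and $A^{\mathrm{op}}$ gives the other case.

By Theorem 1, (a) says that $J$ is projective over $A$. This implies that $V=(A/J)\otimes_AJ$ is projective over $B$. In proving (a)⇔(c) we may therefore assume that $V$ is a projective left $B$-module.

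Choose a left $B$-linear section $s\colon V\to J$ of the quotient map, and consider
$$A\otimes_BV\longrightarrow J,\qquad a\otimes v\longmapsto a\,s(v).$$
The source is projective, and applying $(A/J)\otimes_A-$ turns this map into the identity of $V$. Since $J$ is nilpotent, the map is a projective cover. So $J$ is projective exactly when $\dim(A\otimes_BV)=\dim J$.

The functor $-\otimes_BV$ is exact, so
$$\dim(A\otimes_BV)-\dim J=\sum_{r\ge0}\bigl(\dim(G_r\otimes_BV)-\dim G_{r+1}\bigr)=\sum_{r\ge0}\dim\ker m_r .$$
This vanishes exactly when every $m_r$ is bijective, which proves (a)⇔(c).

The algebra $G$ is basic and directed, with the same idempotents as $A$. Its diagonal part is $B$, and its off-diagonal ideal is $G_{\ge1}$, whose $r$-th power is $G_{\ge r}$. Replacing $A$ by $G$ therefore leaves $B$, $V$ and $G$ unchanged. Applying (a)⇔(c) to $G$ gives (b)⇔(c). ∎
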